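\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\NS}{\textup{NS}}
\newcommand{\SU}{\textup{SU}}

\title[The bicanonical embedding of the Cartwright-Steger surface]{A short proof of the bicanonical embedding of the Cartwright-Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every divisor on the Cartwright-Steger surface has canonical degree divisible by 3, while the canonical class itself is not divisible by 3. Both facts come from computing degrees modulo 3 at the fixed points of the automorphism of order 3. This gives a short proof of Keum's theorem that the bicanonical system of the surface is very ample.
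\end{abstract}

\maketitle

Let $X$ denote the Cartwright-Steger surface \cite{CS}, a compact ball quotient with $K_X^2=9$ and $p_g=q=1$. By Reider's criterion \cite{R}, its bicanonical map
$$\Phi_{2,X}:X\to\bbP^9$$
is an embedding provided that $X$ carries no curve $B$ with $K_XB=2$, $B^2=0$, and no curve $B$ with $3B$ numerically equivalent to $K_X$. Keum \cite[Theorem 1]{K} proved that neither kind of curve exists. This note gives a short proof of his theorem in a stronger form.

\begin{theorem}\label{Main}
Let $D$ be any divisor on the Cartwright-Steger surface $X$, effective or not. Then
\begin{enumerate}
\item $K_XD$ is divisible by $3$;
\item $3D$ is not numerically equivalent to $K_X$.
\end{enumerate}
Hence $X$ has no effective curve of either kind above, and $\Phi_{2,X}$ embeds $X$ in $\bbP^9$.
\end{theorem}

In \cite{K} the first kind of curve is excluded on the minimal resolution of $X/\Aut(X)$. That proof needs an extra involution of the resolution, which Borisov discovered by computing equations, and a case analysis of its action with the Lefschetz formulas. The second kind is excluded in \cite{K}, as earlier by Yeung \cite[5.2]{Y}, by quoting the computation of Cartwright and Steger that $\pi_1(X)$ has no lift to $\SU(2,1)$. Borisov and Yeung \cite{BY} also obtained the embedding, from explicit equations of $X$ verified by computer.

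The proof below uses neither the quotient surface, nor equations, nor the lifting computation. It applies one congruence for the degree of an equivariant line bundle to three curves: two geodesic curves on $X$ give (1), and the Albanese curve gives (2). The congruence is classical, and is familiar from the theory of line bundles on orbifold curves (cf.\ \cite{FS}); we include its proof. From \cite{K} we borrow the observation that $\Aut(X)$ fixes all divisor classes, and the idea of writing the intersection form in terms of geodesic curves. For fake projective planes, Catanese and Keum \cite{CK} used the action of an automorphism of order 3 on line bundles to exclude Reider's curves.

\section{Known facts on $X$}\label{known}

Our data on $X$ come from Cartwright, Koziarz and Yeung \cite{CKY}, who derived them from the lattice with computer assistance. They are also the starting point of \cite{K}. We write $K=K_X$, and $\sim$ for numerical equivalence.

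The surface $X=\bbB/\Pi$ has ample canonical class, and by \cite[Section 1]{CKY}
$$K^2=9,\qquad p_g=q=1,\qquad h^{1,1}=3,\qquad H_1(X,\bbZ)=\bbZ^2.$$
The last equality shows that $H^2(X,\bbZ)$ has no torsion, so every numerically trivial line bundle lies in $\Pic^0(X)$. The Albanese map $\alpha:X\to T$ goes onto an elliptic curve, and $\alpha^*:\Pic^0(T)\to\Pic^0(X)$ is an isomorphism.

\subsection{The fixed points}\label{fix}
The following is part of the Main Theorem of \cite{CKY}. The group $\Aut(X)=\langle\sigma\rangle$ has order 3. The induced automorphism of $T$, also written $\sigma$, has exactly three fixed points $t_0,t_1,t_2$. On $X$ there are exactly nine fixed points, three over each $t_j$.
\begin{itemize}
\item The fixed points $O_1,O_2,O_3$ over $t_0$ have type $\frac13(1,1)$. That is, $d\sigma$ at $O_i$ is multiplication by a primitive cube root of unity $\tau_i$.
\item The fixed points over $t_1$ and $t_2$ have type $\frac13(1,2)$. In particular $\det d\sigma=1$ there.
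\end{itemize}

\subsection{Two geodesic curves}\label{curves}
Let $E$ and $C$ be the curves called $E_1$ and $C_1$ in \cite{CKY} and \cite{K}. They are irreducible immersed totally geodesic curves, so each of their branches is smooth and is determined by its tangent line. Table \ref{data} lists their numbers of branches at the points $O_i$ and their intersection numbers \cite[Sections 2 and 3]{CKY}. These numbers are reproduced in \cite[Tables 1 and 2]{K}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
&$O_1$&$O_2$&$O_3$&$K$&$E$&$C$\\ \hline\hline
$E$&3&1&2&9&5&11\\
$C$&0&1&2&9&11&$-1$\\ \hline
\end{tabular}
\medskip
\caption{Branches (left) and intersection numbers (right).}\label{data}
\end{table}

We need two known properties of these curves, and recall why they hold.

\begin{itemize}
\item \textit{$\sigma$ preserves $E$, $C$, and each of their branches at each $O_i$.}
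\end{itemize}

Indeed, $\sigma$ is an isometry that preserves every tangent line at $O_i$, hence every geodesic branch through $O_i$. Both curves are irreducible and pass through $O_2$, so both are invariant.

\begin{itemize}
\item \textit{The only fixed points of $\sigma$ on $E\cup C$ are the points $O_i$.}
\end{itemize}

Indeed, $\sigma$ is induced by an element of the maximal arithmetic lattice $\bar\Gamma\supset\Pi$. If $x$ is a fixed point, then the stabilizer in $\bar\Gamma$ of a point of $\bbB$ over $x$ contains an element of order 3. This element is not a complex reflection, since $x$ is isolated. For $x\in E\cup C$ different from the $O_i$, the stabilizer has order 4 or 8, or else has order 3, 12 or 24 and contains a reflection of order 3 \cite[Section 1]{CKY}. By Sylow's theorem, every element of order 3 in such a group is a reflection.

\subsection{An orthogonal basis of $\NS(X)\otimes\bbQ$}\label{basis}
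Put
$$U=E-C,\qquad V=2E+C-3K=3(E-K)-U.$$
Table \ref{data} gives
$$KU=KV=UV=0,\qquad U^2=V^2=-18.$$
As $K^2=9$ and $h^{1,1}=3$, the classes $K,U,V$ form an orthogonal basis of $\NS(X)\otimes\bbQ$. Expanding a divisor $D$ in this basis, we get
\begin{equation}\label{quad}
2(KD)^2=18D^2+(UD)^2+(VD)^2.
\end{equation}
The basis is $\sigma$-invariant, so $\sigma^*D\sim D$ for every $D$.

\section{First step: Reider's criterion}\label{first}

We use Reider's theorem in the following form.

\begin{theorem}[{\cite{R}, \cite[IV.11.4]{BHPV}}]
Let $L$ be a nef divisor with $L^2\ge 9$ on a smooth projective surface $S$. If $K_S+L$ is not very ample, then there is a nonzero effective divisor $B$ such that either
$$(LB,B^2)\in\{(0,-2),\,(0,-1),\,(1,-1),\,(1,0),\,(2,0)\},$$
or $L^2=9$ and $L\sim 3B$.
\end{theorem}

Take $S=X$ and $L=K$. Since $K$ is ample, assertion (1) of Theorem \ref{Main} gives $KB\ge 3$ for every nonzero effective $B$, which excludes the first alternative. Assertion (2) excludes the second. Moreover $h^0(2K)=K^2+\chi(\calO_X)=10$ by Riemann-Roch and Kodaira vanishing. So it suffices to prove (1) and (2).

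\section{Key Lemmas}

Let $\sigma$ be an automorphism of order 3 of a smooth connected projective variety. A \emph{$\sigma$-bundle} is a line bundle $L$ together with a lift of $\sigma$ to its total space that is linear on fibres and has cube the identity. Any $L$ with $\sigma^*L\cong L$ can be made a $\sigma$-bundle: the cube of a linear lift is a nonzero constant, and we rescale the lift to make this constant 1. Two such structures on $L$ differ by a constant cube root of unity.

At a fixed point $p$ the lift acts on the fibre $L_p$ by a cube root of unity, which we denote by $\lambda(L,p)$. This number is multiplicative in $L$ and is preserved by equivariant pull-back.

\begin{lemma}\label{lift}
Every line bundle on $X$ is numerically equivalent to a $\sigma$-bundle.
\end{lemma}

\begin{proof}
On $T$ the automorphism $\sigma$ is nontrivial and has a fixed point, so it acts nontrivially on $\Pic^0(T)\cong\Pic^0(X)$. Thus $P\mapsto\sigma^*P\otimes P^{-1}$ is a nonzero endomorphism of the elliptic curve $\Pic^0(X)$, and is therefore surjective.

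For any line bundle $L$, the bundle $\sigma^*L\otimes L^{-1}$ is numerically trivial by \ref{basis}. Hence it is isomorphic to $\sigma^*P\otimes P^{-1}$ for some $P\in\Pic^0(X)$. Then $L'=L\otimes P^{-1}$ satisfies $L'\sim L$ and $\sigma^*L'\cong L'$.
\end{proof}

\begin{lemma}\label{degree}
Let $\sigma$ be an automorphism of order $3$ of a smooth connected projective curve, and let $L$ be a $\sigma$-bundle on the curve. At each fixed point $p$, let $\tau_p$ be the primitive cube root of unity by which $\sigma$ acts on the tangent line, and write $\lambda(L,p)=\tau_p^{w_p}$. Then
$$\deg L\equiv\sum_p w_p \pmod 3.$$
\end{lemma}

\begin{proof}
Choose a rational section of $L$ that is regular at the three points of a free orbit and vanishes at exactly two of them. The sum $s$ of its three translates is a nonzero invariant rational section. Its divisor is invariant, so the points not fixed by $\sigma$ contribute a multiple of 3 to $\deg L$.

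Let $k$ be the order of $s$ at a fixed point $p$. Comparing leading terms in the identity $s(\sigma z)=\sigma(s(z))$ near $p$ gives $\tau_p^k=\lambda(L,p)$. Hence $k\equiv w_p\pmod 3$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

By Lemma \ref{lift} there is a $\sigma$-bundle $L$ with $L\sim D$.

\bigskip
{\bf Step I.} \textit{$KD$ is divisible by $3$.}

\begin{proof}
Write $\lambda(L,O_i)=\tau_i^{a_i}$. By \ref{curves}, $\sigma$ acts on the normalizations of $E$ and $C$, and its fixed points there correspond exactly to the branches at $O_1,O_2,O_3$. On the tangent line of a branch at $O_i$ it acts by $\tau_i$. Apply Lemma \ref{degree} to the pull-backs of $L$ to the two normalizations. Each branch at $O_i$ contributes $a_i$, so Table \ref{data} gives
$$ED\equiv 3a_1+a_2+2a_3,\qquad CD\equiv a_2+2a_3\pmod 3.$$
Thus 3 divides $UD=ED-CD$. It then divides $VD=3(E-K)D-UD$, and by (\ref{quad}) it divides $KD$.
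\end{proof}

\bigskip
{\bf Step II.} \textit{$3D$ is not numerically equivalent to $K$.}

\begin{proof}
Suppose that $3D\sim K$. Give the canonical bundle its natural lift of $\sigma$, and consider the $\sigma$-bundle $M=K\otimes L^{-3}$. At every fixed point $x$ we have $\lambda(L,x)^3=1$, so
$$\lambda(M,x)=\lambda(K,x)=(\det d\sigma_x)^{-1}.$$

Since $M$ is numerically trivial, $M\cong\alpha^*N$ for a unique $N\in\Pic^0(T)$. By uniqueness $\sigma^*N\cong N$, so $N$ can be made a $\sigma$-bundle. After multiplying its lift by a cube root of unity, we may assume that $M\cong\alpha^*N$ as $\sigma$-bundles. Then $\lambda(N,\alpha(x))=(\det d\sigma_x)^{-1}$ for each fixed point $x$, and \ref{fix} gives
$$\lambda(N,t_0)\neq 1,\qquad \lambda(N,t_1)=\lambda(N,t_2)=1.$$
Lemma \ref{degree}, applied on $T$, now shows that $\deg N$ is not divisible by 3. This contradicts $\deg N=0$.
\end{proof}

Together with Section \ref{first}, the two steps prove Theorem \ref{Main}.

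\section{Further discussion}

\begin{remark}
In \cite[Section 3]{K} the equations $KD=2$, $D^2=0$ are reduced to the two cases $(ED,CD)=(2,0)$ and $(2,4)$, and Borisov's involution serves to rule out curves in these classes. Both cases violate the congruence $ED\equiv CD\pmod 3$ of Step I.
\end{remark}

\begin{remark}
If $\Pi$ lifted to $\SU(2,1)$, the tautological line bundle on $\bbB\subset\bbP^2$ would descend to a cube root of $K$. So Step II also recovers the result of Cartwright and Steger that no such lift exists.
\end{remark}

\end{document}
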